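\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}[definition]{Problem}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\thr}{\mathrm{th}}
\newcommand{\ce}{\coloneqq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the maximum number of hyperedges in hypergraphs\\ free of Berge cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
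\maketitle

\begin{abstract}
We study how large $r$ can be if there are $n$-vertex $r$-uniform hypergraphs with $\Omega(n^2)$ hyperedges and no Berge copy of $K_s$. The graph removal lemma shows that $r$ must be smaller than the Ramsey number $R(K_s,K_s)$, whereas the construction of Gr\'osz, Methuku, and Tompkins stops at $r=(s-1)^2$. We give a construction for $r$ up to $2^{s/2-O(\log s)}$. Hence, the uniformity threshold of $K_s$ is $2^{\Theta(s)}$. Our hyperedges are the infinitesimal rigid motions of a point configuration whose coordinates are partially commuting matrices.
\end{abstract}

\section{Introduction} \label{sec: intro}
Given a graph $F$, a \emph{Berge copy} of $F$ in a hypergraph $\cH$ consists of an injection $\varphi\colon V(F)\to V(\cH)$ and distinct hyperedges $h_{uv}\supseteq\{\varphi(u),\varphi(v)\}$, one for each edge $uv$ of $F$. We write $\ex_r(n,\cB F)$ for the largest number of hyperedges in an $n$-vertex $r$-uniform hypergraph with no Berge copy of $F$. This function is closely related to generalized Tur\'an numbers: the $r$-cliques of an $F$-free graph form such a hypergraph, so $\ex(n,K_r,F)\le \ex_r(n,\cB F)$.

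Gerbner and Palmer~\cite{GP} introduced the problem for general $F$ and showed that $\ex_r(n,\cB F)=O(n^2)$ when $r\ge |V(F)|$. Gr\'osz, Methuku, and Tompkins~\cite{GMT} discovered that this drops to $o(n^2)$ once $r$ is large enough. This leads to the problem of determining the \emph{uniformity threshold}
$$
\thr(F)\ce\min\left\{r_0\ge 2 : \ex_r(n,\cB F)=o(n^2)\textrm{ for every fixed } r\ge r_0\right\}.
$$

In this note, we consider the case $F=K_s$. Let $R(\cdot,\cdot)$ denote the two-color Ramsey number, and let $F^-$ be any spanning subgraph of $F$ missing exactly one edge. It is proved in~\cite{GMT} that $\thr(F)\le R(F,F^-)$ and that, for $s\ge 3$,
\begin{equation} \label{equ: known}
(s-1)^2+1\le \thr(K_s)\le R(K_s,K_s^-).
\end{equation}
The lower bound comes from an $(s-1)$-partite $(s-1)$-uniform linear hypergraph in which each vertex is replaced by a block of $s-1$ vertices. Both sides of~\eqref{equ: known} equal $5$ when $s=3$. In general, however, one side is quadratic in $s$ and the other is exponential, and to our knowledge it has remained open which kind of growth is correct.

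Gerbner~\cite{Gerbner} obtained the following upper bound in terms of the chromatic number $\chi(F)$. For cliques, it coincides with the one in~\eqref{equ: known}.

\begin{proposition}[\cite{Gerbner}] \label{thm: upper bound}
For every graph $F$ with at least one edge, we have $\thr(F)\le R(K_{\chi(F)},F^-)$.
\end{proposition}

Our main result is that the exponential growth is the correct one.

\begin{theorem} \label{thm: main}
There is an absolute constant $c>0$ such that, for all integers $s\ge 3$ and $r$ with $s\le r\le c\,s^{-11}2^{s/2}$, we have
$$
\ex_r(n,\cB K_s)=\Theta(n^2).
$$
Consequently,
$$
\Omega\left(s^{-11}2^{s/2}\right)\le \thr(K_s)\le R(K_s,K_s)\le 4^s.
$$
\end{theorem}
\noindent
The base $\sqrt2$ is the same as in Erd\H{o}s's lower bound~\cite{Erdos} for $R(K_s,K_s)$. Any larger base in Theorem~\ref{thm: main} would also be a lower bound for the growth rate of diagonal Ramsey numbers.

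The argument that Balogh, Jiang, and Luo~\cite{BJL} used for generalized Tur\'an numbers combines the graph removal lemma with counting successive blow-ups. For Berge copies, a similar argument gives Proposition~\ref{thm: upper bound}, and it also tells us what a construction has to look like. Color a pair of vertices according to whether it lies in many or in few hyperedges. If there are $\Omega(n^2)$ hyperedges and no Berge copy of $K_s$, then almost every hyperedge carries a coloring with no monochromatic $K_s$. We prove a partial converse: we start from a coloring and build a hypergraph around it.

To state it, we need a notion from rigidity theory. A graph on a set $S$ of at least three vertices is \emph{rigid} if there are points $p_i\in\R^3$, for $i\in S$, such that the linear system
\begin{equation} \label{equ: rigid}
(p_i-p_j)\cdot(x_i-x_j)=0\quad\textrm{for every edge } ij
\end{equation}
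in the unknowns $x_i\in\R^3$ has a solution space of dimension $6$. This is the usual generic rigidity in $\R^3$, see~\cite{AR}. A set of vertices of a hypergraph is \emph{covered} if some hyperedge contains it.

\begin{proposition} \label{thm: construction}
Let $\Gamma$ be a non-complete graph on $[r]$, let $q$ be a sufficiently large prime, and let $N\ce q^{3\cdot 2^r}$. There is an $r$-partite $r$-uniform hypergraph with parts $V_1,\ldots,V_r$ of size $N$ and with $N^2$ hyperedges that has the following properties.
\begin{enumerate}
\item[(i)] If $ij$ is a non-edge of $\Gamma$, then each pair in $V_i\times V_j$ lies in exactly one hyperedge.
\item[(ii)] Suppose that $\Gamma[S]$ is rigid and not complete, and let $v_i\in V_i$ for $i\in S$. If $\{v_i,v_j\}$ is covered for every edge $ij$ of $\Gamma[S]$, then $\{v_i: i\in S\}$ is covered.
\end{enumerate}
\end{proposition}
\noindent
Theorem~\ref{thm: main} will follow by taking $\Gamma$ to be a random graph.

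\section{Proofs}

\subsection{Upper bound} \label{sec: upper}
Proposition~\ref{thm: upper bound} is not new. We include a short proof along the lines of~\cite{BJL}, since it explains the role of $\Gamma$. The distinction between heavy and light pairs is taken from~\cite{GMT}. We need the graph removal lemma, see~\cite{RS,EFR,Furedi}, and a consequence of convexity.

\begin{lemma} \label{lem: removal}
Let $F$ be a fixed graph on $k$ vertices. If an $n$-vertex graph contains $o(n^k)$ copies of $F$, then some set of $o(n^2)$ edges meets all of them.
\end{lemma}

\begin{lemma}[\cite{BJL}] \label{lem: blowup}
Let $F$ be a graph on $k$ vertices, and let $F'$ arise from $F$ by replacing one vertex with $t$ copies of it. If $x\ge 4t$, then an $n$-vertex graph with $xn^{k-1}$ ordered copies of $F$ has at least $(x/2)^tn^{k-1}$ ordered copies of $F'$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{thm: upper bound}]
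Suppose that $F$ has $k$ vertices, $m$ edges, and chromatic number $\chi$. Fix $r\ge R(K_\chi,F^-)$, and let $\cH$ be an $n$-vertex $r$-uniform hypergraph with no Berge copy of $F$. Call a covered pair \emph{heavy} if it lies in at least $m$ hyperedges, and \emph{light} otherwise. Let $G$ be the graph of light pairs.

No hyperedge $h$ contains a copy of $F^-$ made of heavy pairs. Otherwise, we could assign $h$ to the missing edge and greedily assign distinct further hyperedges to the other $m-1$ edges. By the choice of $r$, every hyperedge therefore contains a copy of $K_\chi$ in $G$. In particular, it contains a light pair, so $|E(\cH)|\le mn^2$.

Take a copy of $F$ in $G$ and choose, for each of its edges, a hyperedge containing it. Two of the chosen hyperedges must coincide, so three vertices of the copy lie in one hyperedge. Thus $G$ has $O(|E(\cH)|\cdot n^{k-3})=O(n^{k-1})$ copies of $F$.

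If $G$ had $\delta n^\chi$ copies of $K_\chi$ for a fixed $\delta>0$ and large $n$, then applying Lemma~\ref{lem: blowup} to the $\chi$ vertices in turn would give $\Omega(n^k)$ copies of a complete $\chi$-partite graph that has $F$ as a spanning subgraph. Hence, $G$ has $o(n^\chi)$ copies of $K_\chi$. By Lemma~\ref{lem: removal}, a set $T$ of $o(n^2)$ light pairs meets all of them. Every hyperedge contains a pair from $T$, and so $|E(\cH)|\le m|T|=o(n^2)$.
\end{proof}

\subsection{Lower bound}
In our construction, the edges of $\Gamma$ will correspond to heavy pairs and the non-edges to light pairs. In the construction from~\cite{GMT}, the heavy pairs inside a hyperedge form disjoint cliques. Such a coloring has a monochromatic $K_s$ as soon as $r>(s-1)^2$, so we need a different way of making a pair heavy.

Here is the idea. An infinitesimal rigid motion of $3$-space has six parameters $(t,u)$, and it gives a point $p$ the velocity $t+u\times p$, which has three. We would like to use motions as hyperedges and the velocities of $r$ fixed points as vertices, because the number of hyperedges is then quadratic. However, the velocities of any two points satisfy the equation in~\eqref{equ: rigid}, so all pairs would be heavy. This equation depends on the commutativity of the coordinates. Using matrices as coordinates, we can keep it on the edges of $\Gamma$ and destroy it on the non-edges.

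The following lemma is a standard variant of the construction of Jordan and Wigner~\cite{JW}.

\begin{lemma} \label{lem: matrices}
For every graph $\Gamma$ on $[r]$, there are signed permutation matrices $A_1,\ldots,A_r$ of order $2^r$ such that $A_iA_j=A_jA_i$ for every edge $ij$ and $A_iA_j=-A_jA_i$ for every non-edge $ij$.
\end{lemma}
\begin{proof}
Index the standard basis vectors $e_z$ by $z\in\{0,1\}^r$, and let $z^i$ be $z$ with its $i$-th coordinate changed. Define
$$
A_ie_z\ce\sigma_i(z)\,e_{z^i},\qquad\textrm{where}\quad \sigma_i(z)\ce\prod_{j<i,\ ij\notin E(\Gamma)}(-1)^{z_j}.
$$
Let $j<i$. The vectors $A_iA_je_z$ and $A_jA_ie_z$ are multiples of the same basis vector, with coefficients $\sigma_j(z)\sigma_i(z^j)$ and $\sigma_i(z)\sigma_j(z^i)$, respectively. We always have $\sigma_j(z^i)=\sigma_j(z)$, while $\sigma_i(z^j)=-\sigma_i(z)$ exactly when $ij$ is a non-edge.
\end{proof}

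\begin{proof}[Proof of Proposition~\ref{thm: construction}]
Let $D\ce 2^r$. For a triple $Y=(Y_1,Y_2,Y_3)$ of $D\times D$ matrices and a triple $u=(u_1,u_2,u_3)$ of vectors of length $D$, define
\begin{align*}
Y\cdot u&\ce Y_1u_1+Y_2u_2+Y_3u_3,\\
Y\times u&\ce(Y_2u_3-Y_3u_2,\ Y_3u_1-Y_1u_3,\ Y_1u_2-Y_2u_1).
\end{align*}
Expanding, we get
\begin{equation} \label{equ: triple}
Y\cdot(Y\times u)=(Y_2Y_3-Y_3Y_2)u_1+(Y_3Y_1-Y_1Y_3)u_2+(Y_1Y_2-Y_2Y_1)u_3.
\end{equation}
In particular, this vanishes if $Y_1,Y_2,Y_3$ commute. In contrast, the map $u\mapsto Y\times u$ can be invertible when they do not commute. This fact is familiar from the theory of tensor rank~\cite{Strassen} and of non-commutative rank~\cite{FR}.

Take $A_1,\ldots,A_r$ from Lemma~\ref{lem: matrices}. For parameters $a_i=(a_{i1},a_{i2},a_{i3})$ and $b_i=(b_{i1},b_{i2},b_{i3})$, let
$$
P_i\ce(a_{i1}I+b_{i1}A_i,\ a_{i2}I+b_{i2}A_i,\ a_{i3}I+b_{i3}A_i).
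$$
For $S\subseteq[r]$, we consider the linear system
\begin{equation} \label{equ: system}
(P_i-P_j)\cdot(x_i-x_j)=0\quad\textrm{for every edge $ij$ of $\Gamma[S]$},
\end{equation}
where each unknown $x_i$, for $i\in S$, is a triple of vectors of length $D$. It has $3D|S|$ scalar unknowns. Let $U\ce(\F_q^D)^3$, so that $|U|=N$.

\begin{claim} \label{cla: generic}
There are $a_1,b_1,\ldots,a_r,b_r\in\Z^3$ such that the following hold for every sufficiently large prime $q$.
\begin{enumerate}
\item[(a)] For every non-edge $ij$, the map $u\mapsto(P_i-P_j)\times u$ is a bijection of $U$.
\item[(b)] If $\Gamma[S]$ is rigid, then the solution space of~\eqref{equ: system} over $\F_q$ has dimension at most $6D$.
\end{enumerate}
\end{claim}
\begin{proof}
We first work over $\R$ and treat the $6r$ parameters as variables.

For a non-edge $ij$, let $f_{ij}$ be the determinant of the map in~(a). It is a polynomial with integer coefficients. To see that it is nonzero, substitute
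$$
a_i=(1,0,0),\quad b_i=(0,1,0),\quad a_j=(0,0,0),\quad b_j=(0,0,-1),
$$
so that $P_i-P_j=(I,A_i,A_j)$. If $(P_i-P_j)\times u=0$, then the last two coordinates give $u_3=A_ju_1$ and $u_2=A_iu_1$. The first coordinate then gives
$$
0=(A_iA_j-A_jA_i)u_1=2A_iA_ju_1.
$$
As $A_i$ and $A_j$ are invertible, we get $u=0$. Hence, $f_{ij}$ does not vanish at this point.

Next, suppose that $\Gamma[S]$ is rigid, as witnessed by points $p_i\in\R^3$. Substitute $a_i=p_i$ and $b_i=0$ for $i\in S$. The entries of each $P_i$ are now scalar matrices, so~\eqref{equ: system} splits into $D$ copies of~\eqref{equ: rigid} on disjoint sets of unknowns. Its rank is therefore $(3|S|-6)D$. Thus, some minor $g_S$ of this order of the coefficient matrix of~\eqref{equ: system} is a nonzero polynomial with integer coefficients.

The product of all the $f_{ij}$ and $g_S$ is a nonzero polynomial, so it takes a nonzero value at some integer point. With this choice of parameters, (a) and (b) hold for every prime $q$ that does not divide this value.
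\end{proof}

Fix the parameters given by Claim~\ref{cla: generic}. Let $V_i\ce\{i\}\times U$, and take as hyperedges the sets
$$
h(t,u)\ce\left\{(i,\ t+P_i\times u): i\in[r]\right\},\qquad (t,u)\in U^2.
$$
For a non-edge $ij$, part (a) shows that $(t,u)\mapsto(t+P_i\times u,\ t+P_j\times u)$ is a bijection of $U^2$. This proves~(i). Since $\Gamma$ has a non-edge, it also shows that the $N^2$ hyperedges are distinct.

Now let $ij$ be an edge of $\Gamma$. The three entries of $P_i-P_j$ are linear combinations of the commuting matrices $I$, $A_i$, and $A_j$. If $(i,x_i)$ and $(j,x_j)$ lie in $h(t,u)$, then $x_i-x_j=(P_i-P_j)\times u$. By~\eqref{equ: triple}, we conclude that
\begin{equation} \label{equ: covered}
(P_i-P_j)\cdot(x_i-x_j)=0\quad\textrm{whenever $ij\in E(\Gamma)$ and $\{(i,x_i),(j,x_j)\}$ is covered}.
\end{equation}

Finally, let $S$ be as in~(ii), and let $Z$ be the solution space of~\eqref{equ: system} over $\F_q$. By~\eqref{equ: covered}, the linear map
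$$
\Phi(t,u)\ce(t+P_i\times u)_{i\in S}
$$
sends $U^2$ into $Z$. It is injective, because $\Gamma[S]$ has a non-edge. We have $\dim U^2=6D\ge\dim Z$ by~(b), so $\Phi$ maps onto $Z$. If the vertices $v_i=(i,x_i)$ satisfy the assumption of~(ii), then $(x_i)_{i\in S}\in Z$, again by~\eqref{equ: covered}. Hence, $(x_i)_{i\in S}=\Phi(t,u)$ for some $(t,u)$, and $h(t,u)$ contains every $v_i$.
\end{proof}

To apply Proposition~\ref{thm: construction}, we need a large graph $\Gamma$ in which every $s$ vertices contain a rigid induced subgraph with two non-edges. We use the case $d=3$ of Vill\'anyi's theorem that every $d(d+1)$-connected graph is generically rigid in $\R^d$.

\begin{lemma}[\cite{Villanyi}] \label{lem: connected}
Every $12$-connected graph is rigid.
\end{lemma}

Call a graph \emph{bad} if each of its $12$-connected induced subgraphs has at most one non-edge. Induced subgraphs of bad graphs are bad.

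\begin{lemma} \label{lem: count}
For $s\ge 12$, there are at most $2^{67s}s^{12s}$ bad graphs on the vertex set $[s]$.
\end{lemma}
\begin{proof}
Let $G$ be a bad graph on $s\ge12$ vertices. By a \emph{piece}, we mean a vertex set $L$ such that either $|L|=12$, or $|L|>12$ and $G[L]$ has at most one non-edge. We show by induction on $s$ that there are pieces $L_1,\ldots,L_m$ such that every edge of $G$ lies in one of them and
\begin{equation} \label{equ: pieces}
\sum_{j=1}^m(|L_j|-11)=s-11.
\end{equation}
This is clear if $V(G)$ is a piece. Otherwise, $s\ge13$ and $G$ has at least two non-edges, so $G$ is not $12$-connected. Thus, some two vertices are separated by a set of at most $11$ other vertices. As $s\ge 13$, we may enlarge this set to have exactly $11$ vertices. We obtain proper subsets $X$ and $Y$ of $V(G)$ with $X\cup Y=V(G)$ and $|X\cap Y|=11$, such that every edge lies in $X$ or in $Y$. Both have at least $12$ vertices, and $(|X|-11)+(|Y|-11)=s-11$. Applying the induction hypothesis to $G[X]$ and $G[Y]$ gives the required pieces.

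By~\eqref{equ: pieces}, we have $m\le s$ and $\sum_j|L_j|\le 12s$, and there are at most $2^s$ possible sequences $(|L_1|,\ldots,|L_m|)$. List the vertices of each piece so that all of its non-edges lie among the first $12$ vertices of the list. Given the sizes, there are at most $s^{12s}$ possible sequences of lists. The graph $G$ is determined by these lists together with the graphs induced on their first $12$ vertices. There are at most $2^{\binom{12}{2}m}\le 2^{66s}$ choices for the latter, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $c\ce 2^{-69}$ and $s\le r\le c\,s^{-11}2^{s/2}$. Note that this forces $s\ge12$. Choose a graph on $[r]$ uniformly at random. By Lemma~\ref{lem: count}, the expected number of $s$-sets that induce a bad graph is at most
$$
\binom{r}{s}\,2^{67s}s^{12s}\,2^{-\binom{s}{2}}
\le\left(e\,r\,s^{11}\,2^{67-(s-1)/2}\right)^s
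\le\left(\frac{e}{2^{3/2}}\right)^s<1.
$$
Hence, there is a graph $\Gamma$ on $[r]$ with no such $s$-set. By Lemma~\ref{lem: connected}, every $s$-subset of $[r]$ contains a set $S$ for which $\Gamma[S]$ is rigid and has at least two non-edges. In particular, $\Gamma$ is not complete. Let $\cH$ be the hypergraph given by Proposition~\ref{thm: construction}.

Suppose that $\cH$ has a Berge copy of $K_s$. Every two of its $s$ vertices are covered, so they lie in different parts. Denote them by $v_i\in V_i$ for $i\in T$, where $|T|=s$. Choose $S\subseteq T$ as above, and let $ij$ and $k\ell$ be distinct non-edges of $\Gamma[S]$. By~(ii), one hyperedge $h$ contains all the $v_i$ with $i\in S$. By~(i), $h$ is the only hyperedge containing $\{v_i,v_j\}$, and it is also the only one containing $\{v_k,v_\ell\}$. These two pairs cannot be assigned distinct hyperedges, a contradiction.

For large $n$, let $q$ be the largest prime with $rq^{3\cdot2^r}\le n$, and add isolated vertices to $\cH$. By the prime number theorem, we get
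$$
\ex_r(n,\cB K_s)\ge N^2=\left(\frac{1}{r^2}-o(1)\right)n^2.
$$
Conversely, since $r\ge s$, every hyperedge of a hypergraph with no Berge copy of $K_s$ contains a light pair, as in Section~\ref{sec: upper}. Therefore, $\ex_r(n,\cB K_s)\le\binom{s}{2}\binom{n}{2}$.

For large $s$, taking $r=\lfloor c\,s^{-11}2^{s/2}\rfloor$ gives the lower bound on $\thr(K_s)$. The upper bound follows from Proposition~\ref{thm: upper bound} and the estimate $R(K_s,K_s)\le 4^s$ of Erd\H{o}s and Szekeres~\cite{ES}.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{thm: main} also gives bounds for other graphs. If $F$ has clique number $\omega$, then every Berge copy of $F$ contains a Berge copy of $K_\omega$, and hence
$$
\thr(F)\ge 2^{\omega/2-O(\log\omega)}.
$$
For example, together with Proposition~\ref{thm: upper bound}, this shows that complete $k$-partite graphs with parts of bounded size have threshold $2^{\Theta(k)}$. Moreover, Sudakov~\cite{Sudakov} proved that $R(F,F)\le 2^{250\sqrt m}$ for every graph $F$ with $m$ edges and no isolated vertices. As $\thr(F)\le R(F,F^-)$, the largest uniformity threshold among these graphs is $2^{\Theta(\sqrt m)}$.

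Lemma~\ref{lem: connected} is needed only to reach the base $\sqrt2$. The graph $K_{1,1,1,3}$ has three non-edges, and it is rigid because it arises from a triangle by adding vertices of degree three. Every $s$-set contains $\Omega(s^2)$ six-element subsets, no two of which share a pair. Thus, a given $s$-set in a random graph has no induced $K_{1,1,1,3}$ with probability $2^{-\Omega(s^2)}$, and Proposition~\ref{thm: construction} alone gives $\thr(K_s)=2^{\Omega(s)}$.

Balko, Gerbner, Kang, Kim, and Palmer~\cite{BGKKP} showed that an analogous threshold exists when $F$ is a $k$-uniform hypergraph, with $o(n^k)$ in place of $o(n^2)$. It would be interesting to know whether, for cliques, it grows like a hypergraph Ramsey number.

We have not determined $\thr(K_s)$ exactly, nor the base of its exponential growth. The removal argument only requires every $s$ vertices of $\Gamma$ to span at least one edge and at least two non-edges. Our construction asks for more, since it cannot make use of an $s$-set that spans, say, a single edge. We do not know whether this difference matters.

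\begin{problem}
Does $\log\thr(K_s)/\log R(K_s,K_s)$ tend to $1$ as $s\to\infty$?
\end{problem}

\end{document}
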